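\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}}

\begin{document}

\title{\textbf{\large EXISTENCE AND EQUILIBRATION OF WEAK SOLUTIONS TO\\
HOOKEAN-TYPE BEAD-SPRING CHAIN MODELS:\\ A PROOF BY A LINEAR SCHEME}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barrett and S\"uli on global weak solutions of the Navier--Stokes--Fokker--Planck system for Hookean-type bead-spring chains with centre-of-mass diffusion. The flow occupies a bounded Lipschitz domain in $\R^d$, $d=2$ or $3$, the drag term is the full noncorotational one, and the initial data have only finite kinetic energy and finite relative entropy. The solution is obtained in a single passage to the limit from a scheme whose time step consists of two linear problems, solved one after the other. The construction needs no fixed-point theorem, no truncation of the unknown density and no compact embedding of weighted spaces. It yields the energy inequality at every time and, under the Bakry--\'Emery condition, exponential decay to equilibrium.
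\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the existence theory of Barrett \& S\"uli \cite{BS} for a kinetic model of dilute polymer solutions. An incompressible solvent fills a bounded Lipschitz domain $\Omega\subset\R^d$, $d\in\{2,3\}$. Its velocity $u$ and pressure $p$ satisfy
\begin{equation}\label{ns}
\partial_tu+(u\cdot\nabla_x)u-\nu\Delta_xu+\nabla_xp=f+\nabla_x\cdot\tau,\qquad \nabla_x\cdot u=0
\end{equation}
in $\Omega\times(0,T]$, with $u=0$ on $\partial\Omega$ and $u(0)=u_0$. A polymer molecule is a chain of $K\ge1$ springs, with conformation $q=(q_1,\dots,q_K)\in D:=\R^{Kd}$. The spring potentials $U_i$ determine the Maxwellian $M(q)$, the probability density on $D$ proportional to $\exp(-\sum_iU_i(\frac12|q_i|^2))$. The probability density $\psi(x,q,t)$ of the conformation solves
\begin{equation}\label{fp}
\partial_t\psi+u\cdot\nabla_x\psi+\sum_{i=1}^K\nabla_{q_i}\cdot\big((\nabla_xu)q_i\,\psi\big)
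=\varepsilon\Delta_x\psi+\frac1{2\lambda}\sum_{i,j=1}^KA_{ij}\nabla_{q_i}\cdot\Big(M\nabla_{q_j}\frac\psi M\Big),
\end{equation}
with no-flux conditions and $\psi(0)=\psi_0$. It acts on the solvent through the Kramers stress
\begin{equation}\label{kr}
\tau=k\sum_{i=1}^KC_i(\psi)-k\Big(\int_D\psi\dd q\Big)I,\qquad
C_i(\psi):=\int_D\psi\,U_i'(\tfrac12|q_i|^2)\,q_i\otimes q_i\dd q .
\end{equation}
The constants $\nu,k,\lambda,\varepsilon$ are positive, and the matrix $A$ is symmetric with least eigenvalue $a_0>0$. We call \eqref{ns}--\eqref{kr} model $(\mathrm P_\varepsilon)$. We assume that $U_i\in C^1([0,\infty))$ and that, for some $\vartheta>1$ and $c,C>0$,
\begin{equation}\label{growth}
U_i(s)\ge c\,s^\vartheta-C,\qquad 0\le U_i'(s)\le C(1+s^{\vartheta-1})\qquad(s\ge0).
\end{equation}

\begin{example}
All the Hookean-type potentials of \cite{BS} satisfy \eqref{growth}. A typical one equals $s$ on a bounded interval and continues as $c_1s^\vartheta+c_2$. The Hookean potential $U(s)=s$ is excluded, here as in \cite{BS}.
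\end{example}

We briefly survey the work closest to ours. Jourdain, Le Bris, Leli\`evre \& Otto \cite{JLLO} used the relative entropy to prove equilibration of sufficiently regular solutions. Barrett \& S\"uli constructed global weak solutions for finitely extensible (FENE) springs in \cite{BS1} and for Hookean-type springs in \cite{BS}. They truncate $\psi/M$ from above and from below, solve a nonlinear implicit Euler scheme by Schauder's theorem, and remove the truncations in turn. The last limit uses Dubinski\u{\i}'s theorem and, in \cite{BS}, a delicate compact embedding of weighted spaces. Masmoudi \cite{Ma} treated FENE dumbbells with $\varepsilon=0$, and pointed out that for $\varepsilon>0$ the bound on $\nabla_x\sqrt\psi$ makes the product $\psi\,\nabla_xu$ accessible to the Aubin--Lions lemma.

Bul\'{\i}\v{c}ek, M\'alek \& S\"uli \cite{BMS} introduced another method, for FENE chains in more general solvents; He \& S\"uli \cite{HS} used it to shorten and extend the theory for variable density. It combines a truncation of $\psi/M$, two Galerkin levels and the div--curl lemma. D\k{e}biec \& S\"uli \cite{DS} use a truncation of $\psi/M$, a truncation of $D$ and two Galerkin levels for Hookean dumbbells, where a defect measure may remain in the stress. La \cite{La} uses a cut-off in $q$ to construct regular solutions on $\R^2$.

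These constructions of noncorotational weak solutions with $\varepsilon>0$ all make \eqref{fp} nonlinear in $\psi$ in order to approximate it. We keep it linear. The proof has three steps.

\step1 We write the drift in \eqref{fp} and the elastic force in \eqref{ns} in terms of one phase-space vector field $b$. We replace $b$ by a bounded field in both places, by restricting velocities to a finite-dimensional space and cutting off large $|q|$. The cancellation of the two coupling terms in the energy balance is unaffected.

\step2 In each time step we first advance $\psi$ with the old velocity, and then advance $u$ with the new density. Both problems are linear. The time lag produces a single error term in the energy balance, and the dissipation absorbs it when the step is small.

\step3 One elementary lemma gives strong $L^1$ convergence of both unknowns. The entropy bounds the moment of order $2\vartheta$ in $q$. With the stress in gradient form, only moments of order $2<2\vartheta$ have to converge, so no weighted embedding is needed.

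\smallskip
Several ingredients are borrowed. The moment bound, the shifted logarithm as a test function, the bound on $\int_D\psi\dd q$ and the discrete route to exponential decay come from \cite{BS}. The gradient form of the stress, and the principle of truncating stress and drift together, appear in \cite{BMS,HS}. Absorbing a lagged term by an inverse inequality is a standard device of numerical analysis \cite[Ch.~III]{Te}. Lemma~\ref{compact} is an $L^1$ form of Hopf's compactness argument \cite{Ho}; see \cite{CJL} for related results on step functions. The contribution here is the linear scheme and the short proof that it permits.

Section~\ref{s2} reformulates the model. Sections~\ref{s3} and~\ref{s4} introduce the scheme and bound its solutions, and Section~\ref{s5} contains the compactness tools. The existence theorem is proved in Section~\ref{s6} and the decay in Section~\ref{s7}. Theorem~6.1 of \cite{BS} also asserts the convergence of the particular scheme used there. We recover that assertion in the Appendix, on which the rest of the paper does not depend.

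\section{The polymer model $(\mathrm P_\varepsilon)$}\label{s2}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. Let $\cV$ be the space of divergence-free fields in $C_0^\infty(\Omega)^d$, and let $H$, $V$, $V_\sigma$ be its closures in $L^2$, $H^1$, $H^\sigma$.\footnote{The vanishing normal trace of elements of $H$ is implicit in \cite{BS}: a function in $L^2(0,T;V)$ that is weakly continuous in $L^2$ takes all its values in the $L^2$ closure of $V$.} The norm of $V$ is $\|\nabla w\|$, and $V'$ has the dual norm.

Our unknown is $g:=\psi/M$. Put
\[
\mathrm d\mu:=M\dd q\dd x,\qquad \overline\varphi(x):=\int_D\varphi(x,q)M(q)\dd q,\qquad \omega(q):=1+|q|,\qquad \nabla:=(\nabla_x,\nabla_q).
\]
Integrals against $\mu$ are over $\Omega\times D$. Let $L^p_M:=L^p(\mu)$, and let $X$ be the Hilbert space of all $\varphi\in L^2_M$ with $\nabla\varphi\in L^2_M$. Since $\mu$ is finite, $X$ contains $W^{1,\infty}(\Omega\times D)$. Define the diffusion matrix and the drift by
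\[
\A:=\operatorname{diag}\Big(\varepsilon I,\ \frac1{2\lambda}A\otimes I\Big),\qquad
b(w):=\big(w,\ (\nabla w)q_1,\dots,(\nabla w)q_K\big).
\]
Let $\alpha>0$ be the least eigenvalue of $\A$, and note that $|b(w)|\le\omega\,(|w|+|\nabla w|)$. With $\cF(s):=s\log s-s+1\ge0$, the relative entropy, its dissipation and the energy are
\[
\cH(g):=\int\cF(g)\dmu,\qquad \cI(g):=4\int\A\nabla\sqrt g\cdot\nabla\sqrt g\dmu,\qquad E(u,g):=\|u\|^2+2k\cH(g).
\]
The assumptions on the data, with $g_0:=\psi_0/M$, are
\begin{equation}\label{data}
u_0\in H,\qquad f\in L^2(0,T;V'),\qquad g_0\ge0,\qquad \overline{g_0}=1\ \text{a.e.},\qquad \cH(g_0)<\infty .
\end{equation}
Set $E_0:=E(u_0,g_0)$, $B:=E_0+\nu^{-1}\int_0^T\|f\|_{V'}^2\dd t$ and
\[
Z:=\{g\in L^1_M:\ g\ge0,\ \ \overline g\le1\ \text{a.e.},\ \ 2k\cH(g)\le B\}.
\]
The functional $\cH$ is convex and, by Fatou's lemma, lower semicontinuous in $L^1_M$; hence it is weakly lower semicontinuous. The set $Z$ is closed and convex, and it is uniformly integrable because $\cF$ is superlinear. By the Dunford--Pettis theorem, $Z$ is weakly compact in $L^1_M$. From now on $C$ denotes constants that depend only on the model and the data.

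\begin{lemma}\label{basic}
{\rm(a)} If $g\in Z$, $y\in L^2(\Omega)$ and, for the last inequality, $\sqrt g\in X$, then
\begin{equation}\label{mom}
\int\omega^{2\vartheta}g\dmu\le C,\qquad \int\omega\,g\,|y|\dmu\le C\|y\|,\qquad \int\omega\,|\nabla g|\dmu\le C\,\cI(g)^{1/2}.
\end{equation}
{\rm(b)} If $\omega^{2\vartheta}g$ and $\omega\nabla g$ belong to $L^1_M$, then
\begin{equation}\label{ibp}
\sum_{i=1}^K\int_\Omega C_i(Mg):\nabla w\dd x=\int b(w)\cdot\nabla g\dmu\qquad\forall w\in\cV .
\end{equation}
\end{lemma}

\begin{proof}
(a) By \eqref{growth}, $\exp(c'\omega^{2\vartheta})\in L^1_M$ for some $c'>0$. The inequality $rs\le\cF(r)+\mathrm e^s$, with $r=g$ and $s=c'\omega^{2\vartheta}$, gives the first bound. The other two follow from it by the Cauchy--Schwarz inequality, using $\overline g\le1$ and $\nabla g=2\sqrt g\,\nabla\sqrt g$ respectively.

(b) We have $\int_\Omega w\cdot\nabla_xg\dd x=0$ for a.e.\ $q$. For a.e.\ $x$, the field $Mg\,((\nabla w)q_i)_{i=1}^K$ is integrable on $D$. As $\nabla w$ is trace-free, its $q$-divergence is
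\[
M\sum_i(\nabla w)q_i\cdot\nabla_{q_i}g-Mg\sum_iU_i'(\tfrac12|q_i|^2)\,q_i\otimes q_i:\nabla w ,
\]
which is integrable by \eqref{growth}. An integrable divergence of an integrable field on $\R^{Kd}$ has integral zero.
\end{proof}

The isotropic part of $\tau$ does not act on divergence-free fields. The weak form of $(\mathrm P_\varepsilon)$ is therefore
\begin{align*}
\langle\partial_tu,w\rangle+((u\cdot\nabla)u,w)+\nu(\nabla u,\nabla w)&=\langle f,w\rangle-k\int b(w)\cdot\nabla g\dmu,\\
\langle M\partial_tg,\varphi\rangle+\int\A\nabla g\cdot\nabla\varphi\dmu&=\int g\,b(u)\cdot\nabla\varphi\dmu .
\end{align*}
For $w=u$ and $\varphi=\log g$ the same integral $\int b(u)\cdot\nabla g\dmu$ occurs in both lines. This remains true however $b$ is modified.

\section{Existence of a solution to a linear discrete-in-time problem}\label{s3}

Choose a sequence $(w_j)$ that is dense in $\cV$ for the $W^{1,\infty}$ norm, and let $V_n:=\operatorname{span}\{w_1,\dots,w_n\}$. With $\chi_n$ the indicator function of $\{|q|\le n\}$, put
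\[
b_n(w):=\big(w,\ \chi_n(\nabla w)q_1,\dots,\chi_n(\nabla w)q_K\big).
\]
As $V_n$ is finite-dimensional, there is $\Lambda_n\ge1$ with
\begin{equation}\label{inv}
\|\nabla w\|+\|b_n(w)\|_{L^\infty}\le\Lambda_n\|w\|\qquad\forall w\in V_n .
\end{equation}
Choose time steps $h=h_n=T/N_n$, $N_n\in\mathbb N$, such that $h_n\Lambda_n^2\to0$, and set $t_m:=mh$.

Let $u^0$ be the $L^2$ projection of $u_0$ onto $V_n$, and let $g^0:=\min(g_0,n)$. Then $E(u^0,g^0)\le E_0$, and $(u^0,g^0)\to(u_0,g_0)$ in $H\times L^1_M$ as $n\to\infty$. For $m=1,\dots,N_n$, first find $g^m\in X$ such that
\begin{equation}\label{FP}
\int(g^m-g^{m-1})\varphi\dmu+h\int\big(\A\nabla g^m-g^m\,b_n(u^{m-1})\big)\cdot\nabla\varphi\dmu=0\qquad\forall\varphi\in X .
\end{equation}
Then find $u^m\in V_n$ such that, for all $w\in V_n$,
\begin{multline}\label{NS}
(u^m-u^{m-1},w)+h((u^{m-1}\cdot\nabla)u^m,w)+h\nu(\nabla u^m,\nabla w)\\
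=\int_{t_{m-1}}^{t_m}\langle f,w\rangle\dd t-hk\int b_n(w)\cdot\nabla g^m\dmu .
\end{multline}
The convective term in \eqref{NS} vanishes for $w=u^m$, so this finite-dimensional linear system is uniquely solvable. For \eqref{FP} we have the following.

\begin{lemma}\label{onestep}
Suppose that $h\|b_n(u^{m-1})\|_{L^\infty}^2\le\alpha$, and that $g^{m-1}\in L^2_M$ is nonnegative with $\overline{g^{m-1}}\le1$. Then \eqref{FP} has a unique solution. It satisfies $g^m\ge0$, $\overline{g^m}\le1$, $\sqrt{g^m}\in X$ and
\begin{equation}\label{ent}
\cH(g^m)+h\,\cI(g^m)\le\cH(g^{m-1})+h\int b_n(u^{m-1})\cdot\nabla g^m\dmu .
\end{equation}
\end{lemma}

\begin{proof}
Write $v=u^{m-1}$ and $g=g^m$. The bilinear form
\[
a(g,\varphi):=\int\big[g\varphi+h(\A\nabla g-g\,b_n(v))\cdot\nabla\varphi\big]\dmu
\]
is bounded on $X$. It is coercive because $h|\varphi\,b_n(v)\cdot\nabla\varphi|\le\frac12\varphi^2+\frac12h\alpha|\nabla\varphi|^2$. The Lax--Milgram theorem gives $g$. For $\varphi=\min(g,0)$ we have $a(\varphi,\varphi)=a(g,\varphi)=\int g^{m-1}\varphi\dmu\le0$, so $g\ge0$.

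Next take $\varphi=(\overline g-1)_+\in H^1(\Omega)$, which is independent of $q$. The drift term is a multiple of $((1+\varphi)v,\nabla\varphi)=0$. What remains gives $\|\varphi\|^2+h\varepsilon\|\nabla\varphi\|^2\le0$, so $\overline g\le1$.

Finally take $\varphi=\log(g+\delta)=\cF'(g+\delta)\in X$ with $\delta>0$. By the convexity of $\cF$,
\[
\cH(g+\delta)+h\,\cI(g+\delta)\le\cH(g^{m-1}+\delta)+h\int\frac g{g+\delta}\,b_n(v)\cdot\nabla g\dmu .
\]
Let $\delta\to0$. Both entropies and the last integral converge by dominated convergence, since $\nabla g=0$ a.e.\ on $\{g=0\}$. Hence $\sqrt{g+\delta}$ is bounded in $X$ and converges weakly there to $\sqrt g$, and \eqref{ent} follows.
\end{proof}

\section{Entropy estimates}\label{s4}

Put $\ell_n:=k|\Omega|h\Lambda_n^2/(2\alpha)$, which tends to zero. We consider only $n$ so large that $\ell_n\le\frac12$ and $h\Lambda_n^2B\le\alpha$.

\begin{lemma}\label{energy}
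The scheme has a solution for $m=1,\dots,N_n$, and $E^m:=E(u^m,g^m)$ satisfies
\begin{equation}\label{en}
E^m+h\nu\|\nabla u^m\|^2+2k(1-\ell_n)h\,\cI(g^m)\le E^{m-1}+\frac1\nu\int_{t_{m-1}}^{t_m}\|f\|_{V'}^2\dd t .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{en} holds at all earlier steps. Then $\|u^{m-1}\|^2\le B$, so Lemma~\ref{onestep} applies by \eqref{inv}. Take $w=2u^m$ in \eqref{NS}, apply Young's inequality to the term with $f$, and add $2k$ times \eqref{ent}. With $e:=u^m-u^{m-1}$ this gives
\[
E^m+\|e\|^2+h\nu\|\nabla u^m\|^2+2kh\,\cI(g^m)\le E^{m-1}+\frac1\nu\int_{t_{m-1}}^{t_m}\|f\|_{V'}^2\dd t-2kh\int b_n(e)\cdot\nabla g^m\dmu .
\]
Since $\int g^m\dmu\le|\Omega|$, we have $\int|\nabla g^m|\dmu\le(|\Omega|\,\cI(g^m)/\alpha)^{1/2}$. The last term is therefore at most
\[
2kh\Lambda_n\|e\|\,(|\Omega|\,\cI(g^m)/\alpha)^{1/2}\le\|e\|^2+2k\ell_nh\,\cI(g^m).\qedhere
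\]
\end{proof}

For $t\in(t_{m-1},t_m]$ put $u_n(t):=u^m$, $u_n^-(t):=u^{m-1}$, $g_n(t):=g^m$ and $t^+:=t_m$. At $t=0$ use the initial values and $t^+:=0$. Summing \eqref{en} gives, for all $t\in[0,T]$,
\begin{equation}\label{ensum}
E(u_n(t),g_n(t))+\int_0^t\big[\nu\|\nabla u_n\|^2+2k(1-\ell_n)\cI(g_n)\big]\dd t'\le E_0+\frac1\nu\int_0^{t^+}\|f\|_{V'}^2\dd t' .
\end{equation}
As $h\|\nabla u^0\|^2\le h\Lambda_n^2B\le\alpha$, it follows that
\begin{equation}\label{bounds}
\|u_n(t)\|^2\le B,\qquad g_n(t)\in Z,\qquad\int_0^T\big[\|\nabla u_n\|^2+\|\nabla u_n^-\|^2+\cI(g_n)\big]\dd t\le C .
\end{equation}
Summing \eqref{NS} and \eqref{FP} gives, for $w\in V_n$ and $\varphi\in W^{1,\infty}(\Omega\times D)$,
\begin{equation}\label{int}
(u_n(t)-u^0,w)=\int_0^{t^+}\!\!R_n(w)\dd t',\qquad\int(g_n(t)-g^0)\varphi\dmu=\int_0^{t^+}\!\!\!\int J_n\cdot\nabla\varphi\dmu\dd t',
\end{equation}
where
\begin{align*}
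R_n(w)&:=(u_n\otimes u_n^--\nu\nabla u_n,\nabla w)+\langle f,w\rangle-k\int b_n(w)\cdot\nabla g_n\dmu,\\
J_n&:=g_n\,b_n(u_n^-)-\A\nabla g_n .
\end{align*}
By \eqref{mom} and \eqref{bounds},
\begin{equation}\label{flux}
|R_n(w)|\le r_n\|w\|_{W^{1,\infty}},\qquad\|J_n\|_{L^1_M}\le r_n,\qquad\|r_n\|_{L^2(0,T)}\le C,
\end{equation}
with $r_n:=C\big(1+\|f\|_{V'}+\|\nabla u_n\|+\|\nabla u_n^-\|+\cI(g_n)^{1/2}\big)$.

\section{Two compactness lemmas}\label{s5}

In the first lemma $(O,\mathfrak m)$ is either $(\Omega,\mathrm dx)$ or $(\Omega\times D,\mu)$, and functions may be vector-valued.

\begin{lemma}\label{compact}
Let $\cK\subset L^1(\mathfrak m)$ be weakly compact, and let $\Phi\subset L^\infty(O)$ separate the points of $\cK$. Let $y_n:[0,T]\to\cK$ be step functions with $\nabla y_n$ bounded in $L^1(0,T;L^1(\mathfrak m))$ and
\begin{equation}\label{equi}
\limsup_{n\to\infty}\Big|\int_O(y_n(t)-y_n(t'))\varphi\dd\mathfrak m\Big|\le C_\varphi|t-t'|^{1/2}\qquad\forall\varphi\in\Phi,\quad t,t'\in[0,T].
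\end{equation}
Then there is a weakly continuous $y:[0,T]\to\cK$ such that, along a subsequence, $y_n(t)\wto y(t)$ in $L^1(\mathfrak m)$ for every $t$, and $y_n\to y$ strongly in $L^1(0,T;L^1(\mathfrak m))$.
\end{lemma}

\begin{proof}
The set $\cK$ is weakly sequentially compact and uniformly integrable. Choose a subsequence that converges weakly at each time in a countable dense set. By \eqref{equi}, $\int_O y_n(t)\varphi\dd\mathfrak m$ then converges for all $t$ and all $\varphi\in\Phi$. Since $\Phi$ separates points, $y_n(t)$ has only one weak cluster point $y(t)$, and so converges weakly to it. The bound \eqref{equi} passes to $y$, and the same argument shows that $y$ is weakly continuous.

Let $O'\Subset O$, and let $\rho_\delta$ be a mollifier on $O$ of small radius $\delta$. The density of $\mathfrak m$ is bounded above and away from zero near $O'$. Hence
\[
\|y_n-\rho_\delta*y_n\|_{L^1((0,T)\times O')}\le C_{O'}\,\delta\qquad\text{uniformly in }n .
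\]
For fixed $\delta$, the weak convergence of $y_n(t)$ shows that $\rho_\delta*y_n$ converges pointwise and boundedly on $(0,T)\times O'$. Thus $(y_n)$ is a Cauchy sequence in $L^1((0,T)\times O')$. Since $\mathfrak m(O\setminus O')$ can be made arbitrarily small, uniform integrability makes it a Cauchy sequence in $L^1(0,T;L^1(\mathfrak m))$. Its limit must be $y$.
\end{proof}

Let $\Sigma:=(0,T)\times\Omega\times D$, with the measure $\mathrm d\mu\dd t$. The next lemma is the only point in the existence proof where $\vartheta=1$ would not suffice.

\begin{lemma}\label{product}
Suppose that $g_n(t),g(t)\in Z$ for all $t$, that $0\le p_n\le g_n$, and that $p_n\to g$ in $L^1(\Sigma)$. Then
\begin{itemize}
\item[\rm(a)] $\omega\sqrt{p_n}\to\omega\sqrt g$ strongly in $L^2(\Sigma)$;
\item[\rm(b)] $\omega\,p_ny_n\wto\omega\,g\,y$ in $L^1(\Sigma)$ whenever $y_n\wto y$ in $L^2((0,T)\times\Omega)$.
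\end{itemize}
\end{lemma}

\begin{proof}
Splitting the integral at $\omega=R$ and using \eqref{mom}, we obtain
\[
\int_\Sigma\omega^2|p_n-g|\le R^2\int_\Sigma|p_n-g|+CR^{2-2\vartheta}.
\]
So the left-hand side tends to zero. This gives (a), because $|\sqrt{p_n}-\sqrt g|^2\le|p_n-g|$. By the Cauchy--Schwarz inequality in $q$ and $\overline{|p_n-g|}\le2$,
\[
\Big(\overline{\omega|p_n-g|}\Big)^2\le2\,\overline{\omega^2|p_n-g|}.
\]
Hence $\overline{\Psi\omega p_n}\to\overline{\Psi\omega g}$ strongly in $L^2((0,T)\times\Omega)$ for each $\Psi\in L^\infty(\Sigma)$. Pairing with $y_n$ gives (b).
\end{proof}

\section{Passage to the limit $n\to\infty$: existence of weak solutions}\label{s6}

\begin{theorem}\label{main}
Assume \eqref{growth} and \eqref{data}, and let $\sigma>1+\frac12d$ and $s>1+\frac12(K+1)d$. There is a pair $(u,g)$, with $g\ge0$, such that
\begin{gather*}
u\in C_w([0,T];H)\cap L^2(0,T;V)\cap H^1(0,T;V_\sigma'),\\
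g\in C_w([0,T];L^1_M),\qquad\sqrt g\in L^2(0,T;X),\qquad Mg\in H^1(0,T;H^s(\Omega\times D)'),\\
\sup_{t\in[0,T]}\int\big[\cF(g(t))+\omega^{2\vartheta}g(t)\big]\dmu<\infty,\qquad\overline{g(t)}=1\ \text{ a.e.\ in $\Omega$ for every }t,
\end{gather*}
and $(u(0),g(0))=(u_0,g_0)$. It is a weak solution of $(\mathrm P_\varepsilon)$:
\begin{gather}
\int_0^T\Big[\langle\partial_tu,w\rangle+((u\cdot\nabla)u,w)+\nu(\nabla u,\nabla w)-\langle f,w\rangle+k\sum_{i=1}^K\int_\Omega C_i(Mg):\nabla w\dd x\Big]\dd t=0,\label{wNS}\\
\int_0^T\Big[\langle M\partial_tg,\varphi\rangle+\int\big(\A\nabla g-g\,b(u)\big)\cdot\nabla\varphi\dmu\Big]\dd t=0\label{wFP}
\end{gather}
for all $w\in L^2(0,T;V_\sigma)$ and $\varphi\in L^2(0,T;H^s(\Omega\times D))$. For every $t\in[0,T]$,
\begin{equation}\label{EI}
E(u(t),g(t))+\int_0^t\big[\nu\|\nabla u\|^2+2k\,\cI(g)\big]\dd t'\le E_0+\frac1\nu\int_0^t\|f\|_{V'}^2\dd t' .
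\end{equation}
\end{theorem}

Note that
\begin{equation}\label{Ilow}
\cI(g)\ge4\varepsilon\int|\nabla_x\sqrt g|^2\dmu+\frac{2a_0}\lambda\int|\nabla_q\sqrt g|^2\dmu .
\end{equation}
So \eqref{EI} implies the energy inequality of \cite[Theorem 6.1]{BS}, with the coefficient $2a_0k/\lambda$ there improved to $4a_0k/\lambda$.

\begin{proof}
\textit{Step 1: convergence.} Apply Lemma~\ref{compact} to $u_n$, with $\cK=\{v\in H:\|v\|^2\le B\}$ and $\Phi=\bigcup_nV_n$. Apply it also to $g_n$, with $\cK=Z$ and $\Phi=C_0^\infty(\Omega\times D)$. The gradient bounds follow from \eqref{bounds} and \eqref{mom}, and \eqref{equi} follows from \eqref{int} and \eqref{flux}. We obtain a subsequence and weakly continuous limits $u:[0,T]\to H$ and $g:[0,T]\to Z$ such that
\begin{equation}\label{ptw}
u_n(t)\wto u(t)\ \text{ in }H,\qquad g_n(t)\wto g(t)\ \text{ in }L^1_M\qquad\text{for every }t .
\end{equation}
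In particular the initial conditions hold. Moreover $g_n\to g$ in $L^1(\Sigma)$, and $u_n\to u$ in $L^1(0,T;L^1(\Omega))$, hence in $L^2(0,T;L^1(\Omega))$ by \eqref{bounds}.

The bound in $L^2(0,T;V)$ and the inequality $\|v\|\le\|v\|_{L^1}^{1/3}\|v\|_{L^4}^{2/3}$ give $u_n\to u$ in $L^2(0,T;H)$. The same holds for $u_n^-$, by the continuity of translations in time. Together with \eqref{bounds} and Lemma~\ref{product}(a), this yields
\begin{equation}\label{weak}
u_n,\,u_n^-\wto u\ \text{ in }L^2(0,T;V),\qquad\sqrt{g_n}\wto\sqrt g\ \text{ in }L^2(0,T;X).
\end{equation}

\step{2: the equations} Let $p_n$ be either $g_n$ or $\chi_ng_n$. In both cases Lemma~\ref{product} applies. Part (a) and \eqref{weak} show that $2\omega\sqrt{p_n}\,\nabla\sqrt{g_n}\wto2\omega\sqrt g\,\nabla\sqrt g$, that is,
\[
\omega\nabla g_n\wto\omega\nabla g\quad\text{and}\quad\omega\chi_n\nabla g_n\wto\omega\nabla g\qquad\text{in }L^1(\Sigma).
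\]
Part (b), with $y_n=u_n^-$ and $y_n=\nabla u_n^-$, shows that $g_nb_n(u_n^-)\wto g\,b(u)$ in $L^1(\Sigma)$. Also $u_n\otimes u_n^-\to u\otimes u$ in $L^1((0,T)\times\Omega)$. Finally, the integrals over $(t,t^+)$ in \eqref{int} tend to zero by \eqref{flux}. Thus, for all $t\in[0,T]$, $w\in\bigcup_nV_n$ and $\varphi\in W^{1,\infty}(\Omega\times D)$,
\begin{equation}\label{lim}
(u(t)-u_0,w)=\int_0^tR(w)\dd t',\qquad\int(g(t)-g_0)\varphi\dmu=\int_0^t\!\!\int J\cdot\nabla\varphi\dmu\dd t',
\end{equation}
where
\[
R(w):=(u\otimes u-\nu\nabla u,\nabla w)+\langle f,w\rangle-k\int b(w)\cdot\nabla g\dmu,\qquad J:=g\,b(u)-\A\nabla g .
\]

\step{3: time derivatives and mass} By \eqref{mom}, $R$ and $J$ obey bounds of the form \eqref{flux}. Hence the first identity in \eqref{lim} extends to the $W^{1,\infty}$ closure of $\cV$, and so does \eqref{ibp} for a.e.\ $t$. By Sobolev embedding this closure contains $V_\sigma$, and $H^s(\Omega\times D)\hookrightarrow W^{1,\infty}(\Omega\times D)$. So \eqref{lim} says that $\partial_tu=R\in L^2(0,T;V_\sigma')$ and that $M\partial_tg$ is the element $\varphi\mapsto\int J\cdot\nabla\varphi\dmu$ of $L^2(0,T;H^s(\Omega\times D)')$. These statements are \eqref{wNS} and \eqref{wFP}.

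The choice $\varphi=1$ in \eqref{lim} gives $\int_\Omega\overline{g(t)}\dd x=|\Omega|$. Since $\overline{g(t)}\le1$, we conclude that $\overline{g(t)}=1$ a.e. The entropy and moment bounds hold because $g(t)\in Z$.

\step{4: the energy inequality} Let $n\to\infty$ in \eqref{ensum}, using $\ell_n\to0$, \eqref{ptw}, \eqref{weak} and weak lower semicontinuity. This gives \eqref{EI}.
\end{proof}

\section{Exponential decay to the equilibrium solution}\label{s7}

Suppose that $M$ satisfies the Bakry--\'Emery condition: $-\log M-\frac\kappa2|q|^2$ is convex for some $\kappa>0$. Then the logarithmic Sobolev inequality
\begin{equation}\label{lsi}
\int_Dz\log\frac z{\int_DzM\dd q}\,M\dd q\le\frac2\kappa\int_D|\nabla_q\sqrt z|^2M\dd q
\end{equation}
holds for all $z\ge0$ with $\sqrt z$ and $\nabla_q\sqrt z$ in $L^2(M\dd q)$; see \cite{BE,BL}. Let $C_{\sf P}$ be the constant in Poincar\'e's inequality $\|w\|\le C_{\sf P}\|\nabla w\|$ on $V$.

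\begin{theorem}\label{decay}
Under this condition, the solution constructed in Theorem~\ref{main} satisfies
\[
\|u(t)\|^2+\frac k{|\Omega|}\|g(t)-1\|_{L^1_M}^2\le E(u(t),g(t))\le\mathrm e^{-\gamma t}E_0+\frac1\nu\int_0^t\|f\|_{V'}^2\dd t'
\]
for all $t\in[0,T]$, where $\gamma:=\min(\nu/C_{\sf P}^2,\ \kappa a_0/\lambda)$.
\end{theorem}

\begin{proof}
The first inequality is the Csisz\'ar--Kullback inequality $\|g-1\|_{L^1_M}^2\le2|\Omega|\cH(g)$, valid when $g\ge0$ and $\int g\dmu=|\Omega|$.

For the second, take $\varphi=1$ in \eqref{FP}. This shows that $\eta_n:=\int(1-g^m)\dmu$ does not depend on $m$; it equals $\|g_0-g^0\|_{L^1_M}$ and tends to zero. Since $\overline{g^m}\le1$, inequalities \eqref{lsi} and \eqref{Ilow} give
\[
\cH(g^m)=\int g^m\log g^m\dmu+\eta_n\le\frac\lambda{\kappa a_0}\,\cI(g^m)+\eta_n .
\]
With $\gamma_n:=(1-\ell_n)\gamma$, it follows from \eqref{en} that
\[
(1+\gamma_nh)E^m\le E^{m-1}+2k\gamma h\eta_n+\frac1\nu\int_{t_{m-1}}^{t_m}\|f\|_{V'}^2\dd t .
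\]
By iteration,
\[
E(u_n(t),g_n(t))\le(1+\gamma_nh)^{-t^+/h}E_0+2k\gamma T\eta_n+\frac1\nu\int_0^{t^+}\|f\|_{V'}^2\dd t' .
\]
Let $n\to\infty$ and use \eqref{ptw}.
\end{proof}

\begin{remark}
This implies the estimate of \cite[Theorem 7.1]{BS}, whose rate is $\min(\nu/C_{\sf P}^2,\kappa a_0/(2\lambda))$. If $f\in L^2(0,\infty;V')$, the bound $B$ can be taken independent of $T$. One can then choose $1/h_n\in\mathbb N$, run the scheme for all $m$, and extract a diagonal subsequence over $T\in\mathbb N$. This gives a single solution on $[0,\infty)$. For $f=0$ it converges exponentially to $(u,\psi)=(0,M)$ in $L^2\times L^1$, at a rate independent of $\varepsilon$ and of the initial data.
\end{remark}

\appendix
\section{Convergence of the cut-off scheme of Barrett and S\"uli}

Here we show that Section~\ref{s6} also gives the convergence assertions in \cite[Theorem 6.1]{BS}. We use the growth condition of \cite{BS} in its two-sided form: in addition to \eqref{growth}, each $U_i(s)-c_is^\vartheta$ is bounded on $[0,\infty)$ for some $c_i>0$.

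Their scheme has a time step $h=T/N$ and a cut-off $\beta(s):=\min(s,L)$, $L>1$. The initial velocity $u^0\in V$ solves $(u^0-u_0,w)+h(\nabla u^0,\nabla w)=0$ for all $w\in V$. The initial density is $g^0:=\beta(\zeta)$, where $\zeta:=\lim_{j\to\infty}\zeta_j$ and $\zeta_j\in X$ solves
\[
\int\big[(\zeta_j-\min(g_0,j))\varphi+h\nabla\zeta_j\cdot\nabla\varphi\big]\dmu=0\qquad\forall\varphi\in X .
\]
The pair $(u^m,g^m)\in V\times X$, with $g^m\ge0$ and $\overline{g^m}\le1$, solves \eqref{FP} and \eqref{NS} with two changes. In \eqref{NS}, $V_n$ is replaced by $V$ and the last integral by $\sum_i(C_i(Mg^m),\nabla w)$. In \eqref{FP}, the flux $g^mb_n(u^{m-1})$ is replaced by
\begin{equation}\label{BSflux}
\big(g^mu^{m-1},\ \beta(g^m)(\nabla u^m)q_1,\dots,\beta(g^m)(\nabla u^m)q_K\big).
\end{equation}

\begin{theorem}
This scheme has a solution for all $h$ and $L$. Let $h_n\to0$ and $L_n\to\infty$; no relation between them is needed. Every corresponding sequence of solutions has a subsequence that converges to a pair $(u,g)$ with all the properties in Theorem~\ref{main}, in the following sense. If $(\tilde u_n,\tilde g_n)$ is the right-endpoint, the left-endpoint or the piecewise linear interpolant, then
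\begin{itemize}
\item $\tilde u_n\to u$ weakly$^*$ in $L^\infty(0,T;H)$, weakly in $L^2(0,T;V)$, and strongly in $L^2(0,T;L^r(\Omega))$, where $r<\infty$ if $d=2$ and $r<6$ if $d=3$;
\item $\omega^{2\vartheta}\tilde g_n\to\omega^{2\vartheta}g$ in $L^p(0,T;L^1_M)$ for all $p<\infty$, and $\nabla\sqrt{\tilde g_n}\wto\nabla\sqrt g$ in $L^2(\Sigma)$;
\item $\nabla_x\cdot C_i(M\tilde g_n)\to\nabla_x\cdot C_i(Mg)$ in $L^2(0,T;V_\sigma')$.
\end{itemize}
For the linear interpolants, also $\partial_t\tilde u_n\wto\partial_tu$ in $L^2(0,T;V_\sigma')$ and $M\partial_t\tilde g_n\wto M\partial_tg$ in $L^2(0,T;H^s(\Omega\times D)')$.
\end{theorem}

\begin{proof}
\textit{Step 1: a weighted inequality.} Let $W:=\sum_ic_i(\frac12|q_i|^2)^\vartheta$, so that $M$ is comparable to $\mathrm e^{-W}$. For $\varphi$ with compact support in $q$, expand $\int_D|\nabla_q\varphi-\frac12\varphi\nabla W|^2\mathrm e^{-W}\dd q\ge0$ and integrate by parts. This classical computation gives
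\[
\int_D\big(\tfrac14|\nabla W|^2-\tfrac12\Delta W\big)\varphi^2\mathrm e^{-W}\dd q\le\int_D|\nabla_q\varphi|^2\mathrm e^{-W}\dd q .
\]
The bracket is at least $c\,\omega^{4\vartheta-2}-C$. By a cut-off in $q$ and Fatou's lemma,
\begin{equation}\label{hardy}
\int\omega^{4\vartheta-2}\varphi^2\dmu\le C\|\varphi\|_X^2\qquad\forall\varphi\in X .
\end{equation}
With Rellich's theorem on bounded sets, this shows that $X$ embeds compactly in $L^2_M$.

\step{2: the initial values} We have $\|u^0\|^2+2h\|\nabla u^0\|^2\le\|u_0\|^2$, and hence $u^0\wto u_0$ in $H$ as $h\to0$. Lemma~\ref{onestep}, with zero drift and $\A=I$, shows that $\zeta_j$ is nonnegative and increases with $j$, that $\overline{\zeta_j}\le1$, and that
\[
\cH(\zeta_j)+4h\int|\nabla\sqrt{\zeta_j}|^2\dmu\le\cH(g_0).
\]
So $\zeta_j\to\zeta$ in $L^1_M$, the limit obeys the same bounds, and $|\int(\zeta-g_0)\varphi\dmu|\le Ch^{1/2}\|\nabla\varphi\|_{L^\infty}$ for $\varphi\in W^{1,\infty}$. Since $Z$ is weakly compact and uniformly integrable, $\zeta\wto g_0$ and $\zeta-\beta(\zeta)\to0$ in $L^1_M$ as $n\to\infty$. Thus $g^0\wto g_0$ in $L^1_M$, $\cH(g^0)\le\cH(g_0)$ and $h\,\cI(g^0)\le C$.

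\step{3: solvability and energy} Let $\cF_L$ agree with $\cF$ on $[0,L]$ and satisfy $\cF_L''=1/\beta$ on $(0,\infty)$. Then $\cF_L\ge\cF$, and $\cF_L$ grows quadratically. Put $\cH_L(g):=\int\cF_L(g)\dmu$; note that $\cH_L(g^0)=\cH(g^0)$.

We use two facts. First, for $g\in X$, identity \eqref{ibp} extends to $w\in V$ by continuity. Second, $X\hookrightarrow L^4(\Omega;L^2(M\dd q))$, so $\overline{g\varphi}$ lies in $W^{1,4/3}(\Omega)$ for $g,\varphi\in X$. So does $\overline{\cF_L(g+\delta)}$ for $g\ge0$ and $\delta>0$. Gradients of such functions are orthogonal to $V$. In particular, the form $\int g\,u^{m-1}\cdot\nabla_x\varphi\dmu$ is bounded and skew-symmetric on $X$, and it vanishes for $\varphi=\cF_L'(g+\delta)$.

Given $z\in L^2_M$, let $u\in V$ solve the momentum equation with stress $\sum_iC_i(Mz)$. Then let $S(z)\in X$ solve the density equation with $\beta(z_+)\nabla u$ in place of $\beta(g^m)\nabla u^m$. Both problems are uniquely solvable by the Lax--Milgram theorem. The map $S:L^2_M\to X$ is continuous and bounded on bounded sets, so it is compact on $L^2_M$.

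Suppose that $g=\xi S(g)$ with $0<\xi\le1$. The first two test functions in the proof of Lemma~\ref{onestep} give $g\ge0$ and $\overline g\le1$. Testing with $\cF_L'(g+\delta)$ and letting $\delta\to0$ as in that proof gives
\[
\cH_L(g)+h\,\cI(g)\le\cH_L(\xi g^{m-1})+\xi h\int b(u)\cdot\nabla g\dmu .
\]
Multiply by $2k$ and add the momentum equation tested with $2\xi u$. The coupling terms cancel, leaving
\[
\xi\|u\|^2+\xi h\nu\|\nabla u\|^2+2k\cH_L(g)+2kh\,\cI(g)\le\xi\|u^{m-1}\|^2+2k\cH_L(\xi g^{m-1})+\frac\xi\nu\int_{t_{m-1}}^{t_m}\|f\|_{V'}^2\dd t .
\]
By convexity, $\cH_L(\xi g^{m-1})\le\cH_L(g^{m-1})+|\Omega|$, so $g$ is bounded in $L^2_M$ uniformly in $\xi$. The Leray--Schauder theorem \cite[Theorem 11.3]{GT} states that a compact map with this property has a fixed point. Hence the scheme is solvable. Summing the last inequality with $\xi=1$ shows that every solution satisfies \eqref{ensum}, with $\ell_n=0$, and \eqref{bounds}.

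\step{4: the limit} Relations \eqref{int} and \eqref{flux} now hold for all $w\in V_\sigma$, with $b$ in place of $b_n$ in $R_n$ and with the flux \eqref{BSflux} in $J_n$. The proof of Theorem~\ref{main} uses only weak convergence of the initial values, and it applies with one change. For the $q$-components of the flux, use Lemma~\ref{product}(b) with $y_n=\nabla u_n$ and $p_n=\min(g_n,L_n)$. This is allowed because $|p_n-g|\le|g_n-g|+(g-L_n)_+$.

The convergence of $u_n$ in $L^2(0,T;L^r(\Omega))$ follows by interpolation. By \eqref{hardy} with $\varphi=\sqrt{g_n}$ and $\varphi=\sqrt g$, the functions $\omega^{4\vartheta-2}(g_n+g)$ are bounded in $L^1(\Sigma)$. Since $4\vartheta-2>2\vartheta$, the splitting in the proof of Lemma~\ref{product} gives $\omega^{2\vartheta}g_n\to\omega^{2\vartheta}g$ in $L^1(\Sigma)$. By \eqref{mom}, this convergence holds in $L^p(0,T;L^1_M)$ for all $p<\infty$.

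These strong limits pass to the left-endpoint interpolants by continuity of translations, and to the linear interpolants by the triangle inequality. All three interpolants satisfy \eqref{bounds}, by Step~2 and the convexity of $\cH$ and $\cI$. This gives the weak limits of $\tilde u_n$ and $\nabla\sqrt{\tilde g_n}$. The stresses converge in $L^2(0,T;L^1(\Omega))$, because $|C_i(M\varphi)|\le C\,\overline{\omega^{2\vartheta}|\varphi|}$; hence their divergences converge in $L^2(0,T;V_\sigma')$. Finally, \eqref{flux} bounds the time derivatives of the linear interpolants in the stated Hilbert spaces, so they converge weakly to those of the limit.
\end{proof}

\end{document}
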